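\documentclass[10pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,framed}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\dd}{\mathinner{.\,.}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\tile}{\mathrm{tile}}
\newcommand{\cls}{\mathrm{class}}
\newcommand{\tsum}{\mathrm{sum}}

\title{A Log-Logarithmic Lower Bound for Distance Queries\\ in Unweighted Planar Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the limits of exact distance oracles for planar graphs. Oracles with almost linear space and polylogarithmic query time are known. It has been open whether linear space and \emph{constant} query time can be achieved together, even for unweighted undirected graphs. We show that they cannot.
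\begin{itemize}
\item Every oracle for unweighted undirected $n$-vertex planar graphs that uses $n\log^{O(1)}n$ space needs $\Omega(\log\log n)$ query time. Constant time is impossible even in $n^{1+o(1)}$ space. The bounds are unconditional, allow randomization with errors, and hold when one query vertex lies on the outer face.
\item Our hard instances are subdivided grids with a short perimeter. For distances from the boundary of such a grid we give a matching data structure: in space $S\ge n\log n$, the optimal time is $\Theta\big(1+\log\frac{\log n}{\log(S/n)}\big)$.
\end{itemize}
The proof uses unary encodings resembling those that Kempa and Kociumaka used for compressed text indexes. It combines them with a probe-elimination argument based on spread set families.
\end{abstract}

\begin{table}[h]
\centering
\begin{tabular}{llll}
\toprule
\textbf{Graphs} & \textbf{Query} & \textbf{Lower Bound} & \textbf{Upper Bound}\\
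\midrule
unweighted planar & any pair & $\Omega(\log\log n)$, Sec.~\ref{sec:planar-lb} & $n^{o(1)}$ \cite{CGL23}\\
unweighted planar & source on a fixed face & $\Omega(\log\log n)$, Sec.~\ref{sec:planar-lb} & $O(\log n)$ \cite{Kle05}\\
grids with a short perimeter & source on the boundary & $\Omega(\log\log n)$, Sec.~\ref{sec:grid-lb} & $O(\log\log n)$, Sec.~\ref{sec:grid-ub}\\
\bottomrule
\end{tabular}
\caption{Query time for exact distances in $n\log^{O(1)}n$ space.}
\end{table}

\section{Introduction}

A \emph{distance oracle} stores a graph so that the distance between two given vertices can be reported without searching the graph. Planar graphs are the main class in which exact answers are compatible with small space and fast queries, and oracles for them have been studied since the mid-1990s. The \emph{upper bounds} for an $n$-vertex planar graph fall into four groups.
\begin{itemize}
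\item For arbitrary weights and vertex pairs, one can achieve $n^{1+o(1)}$ space with $\log^{2+o(1)}n$ query time, or $n\log^{2+o(1)}n$ space with $n^{o(1)}$ query time \cite{CGL23}. The first of these can now be built in $n^{1+o(1)}$ time \cite{MP26}.
\item If the source lies on a fixed face, then $O(n\log n)$ space and $O(\log n)$ time suffice \cite{Kle05,DKPW22}. This \emph{multiple-source} structure is a building block of the general oracles.
\item Unweighted undirected graphs have additional structure \cite{LP19,FMW26}, which permits constant query time in truly subquadratic space \cite{FMW21}.
\item Linear space and constant time are attainable for directed reachability \cite{HRT15}, and for $(1+\epsilon)$-approximate undirected distances with fixed $\epsilon$ \cite{LW21}.
\end{itemize}

Far less is known about \emph{lower bounds}. Fredslund-Hansen, Mozes, and Wulff-Nilsen \cite{FMW21} call a linear-size exact oracle with constant query time the ``holy grail'' of the area. They point out that no nontrivial lower bound stands in its way. We know of no super-constant bound published since, even for weighted graphs. The unweighted undirected case is the easiest one for a data structure, so a lower bound there covers all the others.
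\begin{center}
\emph{Can exact distances in unweighted planar graphs be reported in constant time from near-linear space?}
\end{center}

\paragraph{Our Results}
The answer is no. We work in the cell-probe model, so the bound applies to the word RAM in particular.

\begin{theorem}\label{th:main}
Let $4\le n\le S\le 2^w$. An exact distance oracle for unweighted undirected $n$-vertex planar graphs that occupies $S$ cells of $w$ bits must make
\[
t>\frac15\log\frac{\log n}{\log(Sw/n)}-2
\]
probes per query. This holds even if each answer is correct only with probability $1/2$, the maximum degree is at most $6$, and the first query vertex lies on the outer face.
\end{theorem}

For $w=\log^{O(1)}n$, space $n\log^{O(1)}n$ therefore forces $t=\Omega(\log\log n)$, and constant time forces space $n^{1+\Omega(1)}$. The proof also constrains approximate oracles. Gu and Xu \cite{GX15} obtain a query time independent of $\epsilon$ with a space overhead exponential in $1/\epsilon$. For small $\epsilon$, a polynomial overhead is unavoidable.

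\begin{corollary}\label{cor:approx}
Let $n\le S\le 2^w$ and $1/n\le\epsilon\le1/4$. A $(1+\epsilon)$-approximate oracle for the same graphs that makes $t$ probes satisfies $Sw/n>(1/\epsilon)^{32^{-t-2}}$.
\end{corollary}

Our reduction resembles the method of Kempa and Kociumaka \cite{KK25} for compressed text indexes. They write the numbers of a hard instance in \emph{unary}, as runs of equal symbols, arranged so that one query counts or selects the items beyond a threshold. For instance, their reduction to $\Phi$ queries stores a key $a$ as $\mathtt{0}^{a}\mathtt{1}^{m^2-a+2}$, where the second run keeps all later blocks aligned. Their reduction from range counting makes one inverse suffix array query count such blocks. Unary is also how an unweighted graph represents a length. We use complementary runs as the step sequences of curves in a grid, and we make one distance query count curves.

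There is one essential difference. A long run costs almost nothing in a compressed string, whereas a graph pays for every unit of it. At coarse scales our instances hold polynomially less information than the oracle has space. We therefore cannot finish by quoting a range counting or predecessor bound, as \cite{KK25} does. We prove the lower bound that we need from scratch.

\paragraph{A Tight Bound for Grids}
Our hard graphs are subdivisions of grids (Definition~\ref{def:grid}), and for these the trade-off is optimal.

\begin{theorem}\label{th:tight}
Let $w=\Theta(\log n)$ and $n\log n\le S\le n^2$. Consider grids of total length at most $n$ and perimeter at most $n^{87/88}$. In $O(S)$ space, the optimal time to report the distance from a boundary vertex to an arbitrary vertex is $\Theta\big(1+\log\frac{\log n}{\log(S/n)}\big)$.
\end{theorem}

We do not claim that Theorem~\ref{th:main} is tight for all unweighted planar graphs. The gaps in the first two rows of Table~1 remain.

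\paragraph{Related Work}
Earlier lower bounds for planar distances concern other resources: label length \cite{GPPR04}, the size of a compressed metric \cite{AGMW18}, or, conditionally, dynamic updates \cite{AD16}. The cell-probe bound of Sommer, Verbin, and Yu \cite{SVY09} is for general sparse graphs. The closest work for unweighted graphs is \cite{AGMW18}, which shows that the distances among $k$ terminals fit in $\tilde O(\sqrt{nk})$ bits. The shortage of information at coarse scales is thus not peculiar to our construction.

Several of our ingredients are borrowed.
\begin{itemize}
\item Paths that rise wherever a column's threshold is small enough are the consistent digital segments of Christ, P\'alv\"olgyi, and Stojakovi\'c \cite{CPS12}. Counting separating curves is familiar from pseudoline arrangements and from Tiskin's seaweeds \cite{Tis08}.
\item We use cell sampling \cite{PTW10,Lar12}, and we eliminate probes by publishing cells, following P\u{a}tra\c{s}cu and Thorup \cite{PT06}. See \cite{GL16,KK26} for related log-logarithmic bounds.
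\item Spread families come from work on sunflowers \cite{Ros14,ALWZ21}. Gur and Lachish \cite{GL21} combine a similar decomposition with sampling to analyze local decoders.
\item Our upper bound zooms in on the target through distance patterns, as in \cite{FMW21}.
\end{itemize}

\paragraph{Organization of the Paper}
Section~\ref{sec:prelim} fixes notation, and Section~\ref{sec:overview} outlines the proofs. Section~\ref{sec:tables} proves a lower bound for an abstract problem on tables. Section~\ref{sec:planar} reduces that problem to planar distances. Section~\ref{sec:grids} treats grids.

\section{Preliminaries}\label{sec:prelim}

\subsection{Basic Definitions}

Logarithms are binary. We write $[a\dd b]$ and $[a\dd b)$ for closed and half-open intervals of integers, and $d_G$ for the distance in a graph $G$. For a statement $P$, the value $[P]$ is $1$ if $P$ holds and $0$ otherwise.

\begin{definition}[Grid]\label{def:grid}
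A \emph{grid} is an undirected graph on the integer points of an axis-parallel rectangle with positive side lengths. Two points are adjacent if they differ by $(1,0)$, $(0,1)$, or $(1,1)$, and every edge has a positive integer length. The \emph{total length} is the sum of all edge lengths. The \emph{perimeter} is the sum of the lengths on the outer cycle.
\end{definition}

Replacing each edge of length $\ell$ by a path of $\ell$ edges preserves the distances between grid points. The result is an unweighted plane graph of maximum degree at most $6$. It is connected and has a cycle, so its number of vertices is at most the total length.

\subsection{Spread Families}

\begin{definition}[Spread family]
A nonempty indexed family of sets $(F_\theta)_{\theta\in\Phi}$ is \emph{$\kappa$-spread} if every nonempty set $C$ is contained in $F_\theta$ for at most $\kappa^{-|C|}|\Phi|$ indices $\theta$.
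\end{definition}

The following second-moment estimate is standard.

\begin{lemma}\label{lm:spread}
Let $(F_\theta)_{\theta\in\Phi}$ be a $\kappa$-spread family of sets of size at most $t$. Let $\Gamma$ contain each element independently with probability $p>0$, where $p\kappa\ge32t$. Then
\[
Z=\frac1{|\Phi|}\sum_{\theta\in\Phi}p^{-|F_\theta|}\,[F_\theta\subseteq\Gamma]
\]
is at least $1/2$ with probability at least $3/4$.
\end{lemma}
\begin{proof}
We have $\E Z=1$, and $\E Z^2$ is the average of $p^{-|F_\theta\cap F_{\theta'}|}$ over all pairs $(\theta,\theta')$. For fixed $\theta$, the average over $\theta'$ is at most
\[
\sum_{C\subseteq F_\theta}p^{-|C|}\Pr_{\theta'}[C\subseteq F_{\theta'}]\le\Big(1+\frac1{p\kappa}\Big)^t\le e^{1/32}.
\]
Hence $\mathrm{Var}\,Z\le1/16$, and Chebyshev's inequality gives the claim.
\end{proof}

\subsection{Model of Computation}

In the cell-probe model, a data structure is an array of $S\le2^w$ cells of $w$ bits. The query algorithm knows the parameters and the query, and it adaptively reads at most $t$ cells. All other computation is free. In a randomized structure, preprocessing and queries share a random string, and the success guarantee holds for each input and each query. The vertices of an input graph are named $1,\dots,n$. Our upper bound is for the word RAM with $w=\Theta(\log n)$, with space counted in words.

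\section{Technical Overview}\label{sec:overview}

\subsection{Overview of the Reduction}

The hard problem has tables $T_0,\dots,T_m$, where $m=\Theta(\log\log n)$ in the case of near-linear space. A query consists of a grid point $v$ and a \emph{direction} $\theta$, and it asks for the sum of one entry from each table. The entry of $T_j$ is determined by a rectangular tile containing $v$ and by the one of $K_j$ equal ranges that contains $\theta$. Here $K_{j+1}=K_j^{32}$, and a tile has area polynomial in $K_j$. Higher levels thus locate $v$ more coarsely and $\theta$ more finely.

\begin{description}
\item[\normalfont\itshape Observation: A distance can count curves.]
Draw curves, called \emph{wires}, from left to right through a grid. Give each edge a length of one plus the number of wires that separate its endpoints. Each wire has a label that acts as its slope, and the path of direction $\theta$ crosses every wire at most once. That path is therefore shortest. Up to known terms, its length is the number of wires below $v$ with label at most $\theta$, minus the number with a larger label.

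\item[\normalfont\itshape Observation: A pair of runs changes this count by a chosen amount.]
Level-$j$ wires of one label are spaced $K_j$ apart. At the start of a tile, each of them takes a run of $\beta K_j$ upward steps, and at the end it takes the complementary run. In between, the whole family has moved by $\beta$ periods, which changes its count by $\beta$ at almost every point of the tile. Taking for $\beta$ a shifted difference of consecutive table entries makes the counts telescope to one entry.
\end{description}

Level $j$ has about $K_j$ labels and spacing $K_j$. Every level thus adds only a constant to the average edge length, and subdividing the edges is affordable.

\subsection{Overview of the Lower Bound for Table Sums}

We show that each table costs one probe. At stage $j$, every point $v$ has a short list of cells that its queries read for free. Sample the other cells at rate $1/\mathrm{poly}(K_j)$. If the remaining probe sets were spread, the sample would resolve a query for many entries of $T_j$. Together with the lists of one point per tile, it would then describe those entries in too few bits.

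So most probe sets contain a popular subset, of some size $i\ge1$. Each $v$ has only $K_j^{O(i)}$ such subsets, and we add them to its list. The list is now too long for level $j$, but it is short compared with $K_{j+i}$. We have removed $i$ probes and moved up $i$ levels. This exchange rate is the reason for using spread families. Removing one probe at a time through a hitting set would raise $K_j$ to the power $\Theta(t)$ per probe, and would yield only $\Omega(\log\log n/\log\log\log n)$.

\section{Table Sum Queries}\label{sec:tables}

\subsection{Problem Definition}

Fix integers $K\ge2$ and $m\ge0$, and let $K_j=K^{32^j}$. Let $\Theta=[0\dd K_m)$ be the set of \emph{directions}. For $j\in[0\dd m]$, let $\cls_j(\theta)=\lfloor\theta K_j/K_m\rfloor$. This splits $\Theta$ into $K_j$ \emph{classes} of size $A_j=K_m/K_j$.

Fix also a finite set $V$ of \emph{targets} and, for every $j\in[0\dd m]$, a partition of $V$ into $N_j$ \emph{level-$j$ tiles} of equal size. The level-$j$ tile containing $v$ is $\tile_j(v)$.

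\begin{framed}
\noindent\textsc{Indexing for Table Sum Queries}\\
\textbf{Input:} Tables $T=(T_0,\dots,T_m)$, with an entry $T_j[B,c]\in[0\dd K)$ for each level-$j$ tile $B$ and each $c\in[0\dd K_j)$.\\
\textbf{Output:} A data structure that, for $(v,\theta)\in V\times\Theta$, returns $\tsum_T(v,\theta)=\sum_{j=0}^mT_j[\tile_j(v),\cls_j(\theta)]$.
\end{framed}

\subsection{Lower Bound}

Throughout this subsection we assume
\begin{equation}\label{eq:params}
K^{0.1}\ge\max\{w,\,4^{m+1},\,256\},\qquad |V|,S\le2^w,\qquad S\le N_jK_j^{12}\quad\text{for all }j\in[0\dd m].
\end{equation}
We fix a deterministic data structure with $S$ cells and $t\le m$ probes, which may make errors. Let $\alpha_j=4^{-j-1}$ and $p_j=K_j^{-12}$. Each of $w$, $m+1$, $1/\alpha_j$, and $256$ is at most $K^{0.1}$.

\begin{definition}[Hint]
A \emph{level-$j$ hint} consists of:
\begin{enumerate}
\item for each level-$j$ tile $B$, a target $v_B\in B$ and a set $\Lambda_B$ of at most $\sqrt{K_j}$ addresses;
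\item a set $\Gamma$ of at most $N_j\sqrt{K_j}$ addresses;
\item a $w$-bit value for each address that occurs in these sets.
\end{enumerate}
\end{definition}

\begin{definition}[Shortlist]
Given a level-$j$ hint and all tables except $T_j$, the \emph{shortlist} of a pair $(B,c)$ is formed as follows. For each $\theta$ in class $c$, run the query $(v_B,\theta)$ on the values in the hint. Abandon the run if it reads an address outside $\Lambda_B\cup\Gamma$. A run that outputs $y$ after reading $k$ distinct addresses outside $\Lambda_B$ casts a vote of weight $p_j^{-k}/A_j$ for the number
\[
y-\sum_{j'\ne j}T_{j'}[\tile_{j'}(v_B),\cls_{j'}(\theta)].
\]
If the total weight cast exceeds $4$, the shortlist is empty. Otherwise, it consists of the numbers that received weight at least $\alpha_j/8$.

An input $T$ is \emph{$j$-predictable} if, for some level-$j$ hint, at least $\alpha_jN_jK_j/16$ entries $T_j[B,c]$ lie on their shortlists.
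\end{definition}

\begin{lemma}\label{lm:rare}
The fraction of inputs that are $j$-predictable for some $j\in[0\dd m]$ is less than $1/9$.
\end{lemma}
\begin{proof}
Fix $j$. Let $E=N_jK_j$ and $g=\lceil\alpha_jE/16\rceil\ge N_jK_j^{0.8}$. Fix a hint and all tables except $T_j$. This determines the shortlists, and each has at most $32/\alpha_j$ elements. For uniformly random $T_j$, the probability that at least $g$ entries lie on their shortlists is at most
\[
\binom Eg\Big(\frac{32}{\alpha_jK}\Big)^g\le\Big(\frac{512e}{\alpha_j^2K}\Big)^g\le2^{-g}.
\]
There are at most $(2^{2w}+1)^s\le2^{3ws}$ ways to choose at most $s$ addresses and their values. The logarithm of the number of hints is thus at most $wN_j+6wN_j\sqrt{K_j}\le N_jK_j^{0.7}$. By the union bound, the fraction of $j$-predictable inputs is at most $2^{N_jK_j^{0.7}-g}\le2^{-K^{0.7}}$. Finally, $(m+1)2^{-K^{0.7}}<1/9$.
\end{proof}

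\begin{definition}[Reduced input]
Let $j\in[0\dd t]$. An input $T$ is \emph{$j$-reduced} if there are a set $Q$ of at least $\alpha_j|V||\Theta|$ queries and, for each $v\in V$, a set $\Lambda_v$ of at most $\sqrt{K_j}$ addresses, with the following property. On input $T$, every $(v,\theta)\in Q$ is answered correctly and reads at most $t-j$ distinct addresses outside $\Lambda_v$.
\end{definition}

\begin{lemma}\label{lm:step}
If $T$ is $j$-reduced and not $j$-predictable, then $T$ is $(j+i)$-reduced for some $i\in[1\dd t-j]$.
\end{lemma}
\begin{proof}
Write $\alpha=\alpha_j$, $A=A_j$, $p=p_j$, $E=N_jK_j$, and $\kappa=K_j^{13}$. For every query, whether in $Q$ or not, let $F(v,\theta)$ be the set of addresses outside $\Lambda_v$ that it reads on input $T$. We argue in three steps.
\begin{enumerate}
\item \emph{Extracting cores.} For each target $v$ and class $c$, start with the set $\Phi$ of all $\theta$ in class $c$ with $(v,\theta)\in Q$. While $|\Phi|\ge\alpha A/4$ and $(F(v,\theta))_{\theta\in\Phi}$ is not $\kappa$-spread, do the following. Pick a nonempty set $C$ contained in $F(v,\theta)$ for more than $\kappa^{-|C|}|\Phi|$ indices $\theta\in\Phi$. Call $C$ a \emph{core} of $(v,c)$, and delete those indices from $\Phi$.

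A core of size $i$ deletes more than $\kappa^{-i}\alpha A/4$ of at most $A$ directions. Hence $(v,c)$ has at most $4\kappa^i/\alpha$ cores of size $i$. Call $(v,c)$ \emph{spread} if the process ends with $|\Phi|\ge\alpha A/4$. The remaining family is then $\kappa$-spread.

\item \emph{Less than an $\alpha/4$ fraction of the pairs $(v,c)$ is spread.} Assume otherwise. In each tile $B$, let $v_B$ be a target with the most spread classes. Since tiles have equal size, at least $\alpha E/4$ pairs $(v_B,c)$ are spread. Put $\Lambda_B=\Lambda_{v_B}$, and let $\Gamma$ contain each address independently with probability $p$. Form the shortlists using the true memory contents for input $T$, ignoring for now the limit on $|\Gamma|$. The run on $(v_B,\theta)$ finishes exactly when $F(v_B,\theta)\subseteq\Gamma$, and its vote then has weight $p^{-|F(v_B,\theta)|}/A$.

Consider a spread pair $(v_B,c)$ with final set $\Phi$. Directions in $\Phi$ are answered correctly, so they vote only for $T_j[B,c]$. Since $p\kappa=K_j\ge32t$, Lemma~\ref{lm:spread} applies. With probability at least $3/4$, these directions cast weight at least $|\Phi|/(2A)\ge\alpha/8$. The total weight cast by the class has expectation $1$, so it is at most $4$ with probability at least $3/4$. Thus $T_j[B,c]$ is on its shortlist with probability at least $1/2$.

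Let $Y$ be the number of entries on their shortlists. We have $\E Y\ge\alpha E/8$ and, by \eqref{eq:params}, $\E|\Gamma|=pS\le N_j$. Some outcome therefore satisfies
\[
Y\ge\frac{\alpha E}{16}\Big(1+\frac{|\Gamma|}{N_j}\Big).
\]
As $Y\le E$, this outcome has $|\Gamma|\le16N_j/\alpha\le N_j\sqrt{K_j}$. It is a valid hint and shows that $T$ is $j$-predictable, a contradiction.

\item \emph{Publishing cores.} Measure sets of queries as fractions of $V\times\Theta$. The undeleted queries of $Q$ make up at most $\alpha/4$ in spread pairs, by Step~2, and at most $\alpha/4$ in the other pairs. So at least $\alpha/2$ was deleted. Since $\sum_{i\ge1}2^{-i}=1$, there is $i\ge1$ such that the set $Q'$ of queries deleted by cores of size $i$ has fraction at least $2^{-i}\alpha/2\ge\alpha_{j+i}$. Every core lies in $F(v,\theta)$ for some $(v,\theta)\in Q$, so $i\le t-j$.

Let $\Lambda'_v$ be the union of $\Lambda_v$ and all size-$i$ cores of the pairs $(v,c)$. Each $(v,\theta)\in Q'$ reads at most $t-j-i$ distinct addresses outside $\Lambda'_v$. Moreover,
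\[
|\Lambda'_v|\le\sqrt{K_j}+K_j\cdot i\cdot\frac{4\kappa^i}{\alpha}\le K_j^{13i+2}\le K_j^{32^i/2}=\sqrt{K_{j+i}}.
\]
Hence $T$ is $(j+i)$-reduced.\qedhere
\end{enumerate}
\end{proof}

\begin{theorem}\label{th:tables}
Under \eqref{eq:params}, no deterministic data structure with $S$ cells and at most $m$ probes computes $\tsum_T(v,\theta)$ correctly for at least $1/3$ of all triples $(T,v,\theta)$.
\end{theorem}
\begin{proof}
Assume that such a structure exists. By averaging, it answers at least $1/4$ of the queries correctly on at least $1/9$ of the inputs. These inputs are $0$-reduced, with empty sets $\Lambda_v$. By Lemma~\ref{lm:rare}, one of them, $T$, is not $j$-predictable for any $j$. Take the largest $j\in[0\dd t]$ for which $T$ is $j$-reduced. Lemma~\ref{lm:step} yields a larger one, a contradiction.
\end{proof}

Reading one entry per table takes $m+1$ probes, so the number of probes in Theorem~\ref{th:tables} cannot be raised.

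\section{Distance Queries in Unweighted Planar Graphs}\label{sec:planar}

\subsection{Problem Definition}

\begin{framed}
\noindent\textsc{Indexing for Distance Queries}\\
\textbf{Input:} A connected, unweighted, undirected plane graph $G$ with $n$ vertices.\\
\textbf{Output:} A data structure that, for vertices $u$ and $v$, returns $d_G(u,v)$.
\end{framed}

\subsection{Lower Bound}\label{sec:planar-lb}

Let $K^{0.1}\ge\max\{4^{m+1},256\}$, and let $H$ be a positive multiple of $K_m^6$. Put $R=K_m^4$ and $X=(m+1)R$, so that $X\le H$. We use the table sum problem with
\[
V=\{((m+1)r,\,y):r\in[0\dd R),\ y\in[0\dd H)\},\qquad
\tile_j((m+1)r,\,y)=\big(\lfloor r/K_j^4\rfloor,\lfloor y/K_j^6\rfloor\big).
\]
Thus $N_j=RH/K_j^{10}$.

\begin{definition}[Slabs and thresholds]
For $x\in[0\dd X)$, \emph{slab} $x$ is the strip between the vertical lines $x$ and $x+1$. For $j\in[0\dd m]$, slab $(m+1)r+j$ is \emph{owned} by the level-$j$ \emph{block} number $\lfloor r/K_j^4\rfloor$. Block $b$ of level $j$ owns $K_j^4$ slabs. Its \emph{borders} are the vertical lines $(m+1)K_j^4b$ and $(m+1)K_j^4(b+1)$, which are at most $K_j^5$ apart.

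For $c\in[0\dd K_j]$, let $\sigma_{j,c}=cK_m/K_j$. In every level-$j$ block and for every such $c$, we \emph{reserve} for $(j,c)$:
\begin{itemize}
\item $2KK_j$ \emph{opening} slabs, among the first $4K_j^3$ slabs that the block owns;
\item $2KK_j$ \emph{closing} slabs, among the last $4K_j^3$ slabs that the block owns.
\end{itemize}
All these sets are chosen disjoint, which is possible because $(K_j+1)\cdot2KK_j\le4K_j^3$ and $8K_j^3\le K_j^4$. A slab $x$ reserved for $(j,c)$ has \emph{threshold} $h(x)=\sigma_{j,c}$. Every other slab has $h(x)=0$.
\end{definition}

Nothing so far depends on the input $T$.

\begin{definition}[Wires]
For $j\in[0\dd m]$, $c\in[0\dd K_j]$, and $i\in\mathbb Z$, the \emph{wire} $W=W_{j,c,i}$ is a function $[0\dd X]\to\mathbb Z$ with \emph{label} $\sigma_{j,c}$. It starts at height $W(0)=iK_j$. Its \emph{step} $W(x+1)-W(x)\in\{0,1\}$ in slab $x$ is defined as follows.
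\begin{itemize}
\item If the slab is not reserved for $(j,c)$, the step is $[h(x)\le\sigma_{j,c}]$.
\item Let $z$ be the height of $W$ on the left border of level-$j$ block $b$. Put $B=(b,\lfloor z/K_j^6\rfloor)$ and
\[
\beta=K+T_j[B,c]-T_j[B,c-1]\in[1\dd2K),
\]
where nonexistent entries are read as $0$. From left to right, the steps of $W$ in the opening slabs and in the closing slabs reserved for $(j,c)$ in this block are, respectively,
\[
\mathtt1^{\beta K_j}\,\mathtt0^{(2K-\beta)K_j}\qquad\text{and}\qquad\mathtt1^{(2K-\beta)K_j}\,\mathtt0^{\beta K_j}.
\]
\end{itemize}
\end{definition}

\begin{definition}[The grid $G_T$]
For a point $v=(x,y)$, let $a_W(v)=[y\ge W(x)]$. A wire $W$ \emph{separates} $u$ and $v$ if $a_W(u)\ne a_W(v)$. Let $\rho(u,v)$ be the number of such wires. It is finite, since $W(0)\le W(x)\le W(0)+X$. The grid $G_T$ has vertex set $[0\dd X]\times[-X\dd H]$, and each edge $\{u,v\}$ has length $1+\rho(u,v)$.
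\end{definition}

\begin{lemma}\label{lm:size}
The grid $G_T$ has total length at most $KRH$ and perimeter at most $KH$.
\end{lemma}
\begin{proof}
There are at most $6XH$ vertices and $18XH$ edges. A wire that separates two vertices satisfies $-2X<W(0)\le H$. For each $(j,c)$ there are at most $4H/K_j$ such wires, so there are at most $8(m+1)H$ in all.

Consider a wire with $W(x)=z$. If its step in slab $x$ is $1$, then the only edge across the slab whose endpoints it can separate is $\{(x,z),(x+1,z)\}$. If the step is $0$, the only such edge is $\{(x,z-1),(x+1,z)\}$. The wire also separates the endpoints of at most one edge on each vertical line. It therefore contributes at most $3X$. The total length is at most
\[
18XH+24(m+1)XH\le42(m+1)^2RH\le KRH.
\]
The outer cycle has at most $6H$ edges, and $a_W$ is monotone along each of its four sides. So the perimeter is at most $6H+32(m+1)H\le KH$.
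\end{proof}

For a target $v=(x,y)$ and a direction $\theta$, define the \emph{source}
\[
s(v,\theta)=\big(0,\ y-|\{x'\in[0\dd x):h(x')\le\theta\}|\big).
\]
It lies on the left side of the grid and does not depend on $T$.

\begin{lemma}\label{lm:geodesic}
Let $v=(x,y)\in V$, $\theta\in\Theta$, and $u=s(v,\theta)$. Then $d_{G_T}(u,v)<K_m^5$, and
\[
d_{G_T}(u,v)=x+\sum_{W\text{ of label}\,\le\,\theta}\big(a_W(v)-a_W(u)\big)-\sum_{W\text{ of label}\,>\,\theta}\big(a_W(v)-a_W(u)\big).
\]
\end{lemma}
\begin{proof}
Every path from $u$ to $v$ has at least $x$ edges, and $\rho$ satisfies the triangle inequality. Hence $d_{G_T}(u,v)\ge x+\rho(u,v)$.

Let $\pi$ be the path from $u$ that crosses each slab $x'<x$ diagonally if $h(x')\le\theta$, and horizontally otherwise. It stays in the grid and ends at $v$. A wire of label $\sigma$ rises in every slab with $h(x')<\sigma$ and stays level in every slab with $h(x')>\sigma$, because its reserved slabs have threshold exactly $\sigma$. There are two cases.
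\begin{itemize}
\item If $\sigma\le\theta$, then $\pi$ rises whenever the wire does, so $a_W$ is nondecreasing along $\pi$.
\item If $\sigma>\theta$, then the wire rises whenever $\pi$ does, so $a_W$ is nonincreasing along $\pi$.
\end{itemize}
Thus $\pi$ has length exactly $x+\rho(u,v)$, and this equals the displayed expression.

A wire that separates $u$ and $v$ starts within vertical distance $X$ of $u$. There are at most $3X/K_j$ such wires for each $(j,c)$. Therefore $d_{G_T}(u,v)\le X+6(m+1)X\le7(m+1)^2R<K_m^5$.
\end{proof}

Call a target $((m+1)r,y)$ \emph{regular} if, for every $j\in[0\dd m]$,
\[
4K_j^3\le(r\bmod K_j^4)\le K_j^4-4K_j^3\qquad\text{and}\qquad(y\bmod K_j^6)\ge K_j^5.
\]
The fraction of irregular targets is at most $\sum_j9/K_j\le18/K$. Let $G_0$ be the grid for the all-zero input.

\begin{lemma}\label{lm:reduce}
For every regular target $v$ and every $\theta\in\Theta$, the source $u=s(v,\theta)$ satisfies
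\[
\tsum_T(v,\theta)=\tfrac12\big(d_{G_0}(u,v)-d_{G_T}(u,v)\big).
\]
\end{lemma}
\begin{proof}
Let $v=(x,y)$, and let $W^0_{j,c,i}$ denote the wires of the all-zero input. These always use $\beta=K$, so $W^0_{j,c,i+e}=W^0_{j,c,i}+eK_j$ for every integer $e$. We argue in three steps.
\begin{enumerate}
\item Whatever the value of $\beta$, a level-$j$ wire rises exactly $2KK_j$ times in its reserved slabs of a block. Hence $W_{j,c,i}$ and $W^0_{j,c,i}$ agree on the borders of all level-$j$ blocks. In particular, $a_W(u)$ does not depend on $T$.

\item Fix $j$ and $c$. Let $B=\tile_j(v)$ and $e_c=T_j[B,c]-T_j[B,c-1]$. We claim that, for every $i$,
\begin{equation}\label{eq:shift}
y\ge W_{j,c,i}(x)\iff y\ge W^0_{j,c,i}(x)+e_cK_j.
\end{equation}
Let $[y_0\dd y_0+K_j^6)$ be the rows of $B$. Let $z$ be the common height of the two wires on the left border of the block of $B$. Since $v$ is regular, all opening slabs of this block lie to the left of $v$, and all its closing slabs lie to the right. So $W^0_{j,c,i}(x)+e_cK_j$ is the height that the wire would reach at $x$ if it used $\beta=K+e_c$ in this block.
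\begin{itemize}
\item If $y_0\le z<y_0+K_j^6$, then the wire does use this $\beta$, and the two heights in \eqref{eq:shift} coincide.
\item Otherwise, we use that both heights lie in $[z\dd z+K_j^5]$. If $z<y_0$, both are below $y$, because $y\ge y_0+K_j^5$. If $z\ge y_0+K_j^6$, both are above $y$.
\end{itemize}
This proves \eqref{eq:shift}. Let $i^*$ be the largest $i$ with $y\ge W^0_{j,c,i}(x)$. By \eqref{eq:shift}, $y\ge W_{j,c,i}(x)$ holds exactly when $i\le i^*-e_c$. Therefore
\[
\sum_{i\in\mathbb Z}\big(a_{W_{j,c,i}}(v)-a_{W^0_{j,c,i}}(v)\big)=-e_c.
\]

\item Let $c^*=\cls_j(\theta)$. We have $\sigma_{j,c}\le\theta$ exactly when $c\le c^*$. By Lemma~\ref{lm:geodesic} and the first two steps, the contribution of level $j$ to $d_{G_T}(u,v)-d_{G_0}(u,v)$ is
\[
-\sum_{c=0}^{c^*}e_c+\sum_{c=c^*+1}^{K_j}e_c=-2\,T_j[B,c^*].
\]
Here the sums telescope, and $T_j[B,-1]=T_j[B,K_j]=0$. Adding up the levels gives the claim.\qedhere
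\end{enumerate}
\end{proof}

\begin{theorem}\label{th:planar}
Let $4\le D\le n\le S\le2^w$, and let $t\ge0$ be an integer with
\[
32^{t+2}\le\frac{\log D}{\log(Sw/n)}.
\]
No randomized data structure with $S$ cells and $t$ probes can do the following for all connected, unweighted, undirected $n$-vertex plane graphs $G$ of maximum degree at most $6$: given $u$ on the outer face and $v$ with $d_G(u,v)<D$, return $d_G(u,v)$ with probability at least $1/2$.
\end{theorem}
\begin{proof}
Assume that such a structure $\mathcal D_{\rm dist}$ exists. We turn it into a structure $\mathcal D_{\rm sum}$ that violates Theorem~\ref{th:tables}.

\emph{Parameters.} Let $\lambda=Sw/n\ge w\ge2$ and $K=\lceil\lambda^{80}\rceil\le\lambda^{81}$. Then
\[
11\cdot32^t\log K\le891\cdot32^t\log\lambda\le\log D.
\]
Hence the largest $m$ with $K_m^{11}\le D$ exists and satisfies $m\ge t$. We have $4^{m+1}\le11\cdot32^m\le\log D\le w$ and $K^{0.1}\ge\lambda^8\ge\max\{w,256\}$.

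Let $H$ be the largest multiple of $K_m^6$ with $KRH\le n$. It is positive because $K\cdot K_m^{10}\le n$, and so $RH>n/(2K)$. It follows that $|V|=RH\le2^w$ and
\[
N_jK_j^{12}=RHK_j^2>nK/2\ge S.
\]
Thus \eqref{eq:params} holds.

\emph{Components.} Given $T$, subdivide the edges of $G_T$ into unit edges. By Lemma~\ref{lm:size}, the result has at most $n$ vertices. Pad it to exactly $n$ vertices with a path attached to a corner and drawn in the outer face. Name the grid points in an order that does not depend on $T$. The memory of $\mathcal D_{\rm sum}$ is the memory of $\mathcal D_{\rm dist}$ for this graph.

\emph{Queries.} A query $(v,\theta)$ is answered as follows.
\begin{enumerate}
\item Compute $u=s(v,\theta)$ and $d_{G_0}(u,v)$. Neither depends on $T$, so no probes are needed.
\item Ask $\mathcal D_{\rm dist}$ for the distance between $u$ and $v$. The vertex $u$ is on the outer face, and by Lemma~\ref{lm:geodesic} the distance is less than $K_m^5\le D$.
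\item Subtract the reply from $d_{G_0}(u,v)$ and return half of the difference.
\end{enumerate}
This takes $t\le m$ probes. By Lemma~\ref{lm:reduce}, the answer is correct with probability at least $1/2$ whenever $v$ is regular. Some fixing of the random string is therefore correct on at least $\frac12(1-18/K)\ge\frac13$ of all triples $(T,v,\theta)$. This contradicts Theorem~\ref{th:tables}.
\end{proof}

Theorem~\ref{th:main} is the case $D=n$. For Corollary~\ref{cor:approx}, take $D=1/\epsilon$. If $d<D$ is an integer, then rounding down any estimate between $d$ and $(1+\epsilon)d$ recovers $d$.

\section{Boundary Distance Queries in Grids}\label{sec:grids}

\subsection{Problem Definition}

\begin{framed}
\noindent\textsc{Indexing for Boundary Distance Queries}\\
\textbf{Input:} A grid $G$ of total length at most $n$ and perimeter at most $n^{1-\epsilon}$, for a constant $\epsilon\in(0,1)$.\\
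\textbf{Output:} A data structure that, for a vertex $s$ on the outer cycle and any vertex $v$, returns $d_G(s,v)$.
\end{framed}

\subsection{Lower Bound}\label{sec:grid-lb}

\begin{theorem}\label{th:grid-lb}
The bound of Theorem~\ref{th:main} also holds for boundary distance queries with $\epsilon=1/88$.
\end{theorem}
\begin{proof}
Follow the proof of Theorem~\ref{th:planar} with $D=n$, but store $G_T$ itself. Its total length is at most $n$. The maximality of $m$ gives $K_m^{352}>n$. By Lemma~\ref{lm:size}, the perimeter is at most $KH\le n/K_m^4<n^{87/88}$.
\end{proof}

\subsection{Upper Bound}\label{sec:grid-ub}

We write $d=d_G$. The next lemma is a standard consequence of planarity; compare \cite{AGMW18}.

\begin{lemma}\label{lm:changes}
Let $\{u,v\}$ be an edge of length $\ell$. As $s$ travels once around the outer cycle, the value $d(s,u)-d(s,v)$ changes at most $4\ell$ times.
\end{lemma}
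\begin{proof}
The value is an integer in $[-\ell\dd\ell]$, so each change crosses one of $2\ell$ half-integers. Fix such a half-integer $c$, and let $U=\{z:d(z,u)-d(z,v)<c\}$. By the triangle inequality, a shortest path from $z\in U$ to $u$ stays in $U$, and a shortest path from $z\notin U$ to $v$ stays outside $U$. So each of $U$ and its complement is empty or connected. Two disjoint connected subgraphs of a plane graph cannot alternate four times along the outer cycle. Hence $c$ is crossed at most twice.
\end{proof}

A \emph{box} is a subgrid on an axis-parallel rectangle. For a box $B$, let $\partial B$ be its outer cycle and $z_B$ its lower left corner. The \emph{pattern} of $s$ on $B$ is the vector $(d(s,z)-d(s,z_B))_{z\in\partial B}$.

\begin{lemma}\label{lm:patterns}
The vertices $s$ on the outer cycle of $G$ have at most $4\Pi$ distinct patterns on a box $B$ of perimeter $\Pi$. The pattern of $s$ determines $d(s,v)-d(s,z_B)$ for every $v\in B$.
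\end{lemma}
\begin{proof}
A pattern is determined by the differences across the edges of $\partial B$, so the first claim follows from Lemma~\ref{lm:changes}. The vertex $s$ is not in the interior of $B$. Hence $d(s,v)=\min_{z\in\partial B}(d(s,z)+d(z,v))$, which gives the second claim.
\end{proof}

\begin{theorem}\label{th:grid-ub}
For every integer $\tau\in[2\dd n]$, boundary distance queries can be answered in $O(q)$ time and $O(n\tau q)$ space, where $q=O\big(1+\log\frac{\log n}{\log\tau}\big)$.
\end{theorem}
\begin{proof}
Let $M=\lfloor n^{\epsilon/2}\rfloor$. We may assume that $M\ge2$. Define
\[
L_0=1,\qquad\mu_i=\min\{\tau L_i,M\},\qquad L_{i+1}=\mu_iL_i,
\]
and let $q$ be the least index with $L_q\ge n$. The quantity $\tau L_i$ is squared at each step until it reaches $M$, after which $O(1/\epsilon)$ steps remain. So $q$ is as stated.

Choose $a,b\in[0\dd L_q)$ uniformly at random. Cut the grid into \emph{level-$i$ boxes} along the lines $x\equiv a$ and $y\equiv b\pmod{L_i}$. Level-$0$ boxes are unit squares, and there are at most four level-$q$ boxes. Each level-$(i+1)$ box consists of at most $\mu_i^2$ level-$i$ boxes, its \emph{children}.

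Let $\Pi_i$ be the sum of the perimeters of the level-$i$ boxes. An interior horizontal or vertical edge lies on a cutting line with probability $1/L_i$, so $\E\Pi_i\le2n/L_i+n^{1-\epsilon}$. It follows that
\[
\E\sum_{i<q}\Pi_{i+1}\mu_i^2\le\sum_{i<q}\Big(\frac{2n\mu_i}{L_i}+n^{1-\epsilon}M^2\Big)\le3n\tau q.
\]
Fix $a$ and $b$ for which the sum is at most $3n\tau q$, and number the patterns that occur on each box.

\emph{Components.} We store the following arrays.
\begin{enumerate}
\item For each $s$ and each level-$q$ box $B$: the value $d(s,z_B)$ and the number of the pattern of $s$. This takes $O(n)$ space.
\item For each box $B$ of positive level, each pattern on $B$, and each child $B'$: the induced pattern number on $B'$ and the value $d(s,z_{B'})-d(s,z_B)$. By Lemma~\ref{lm:patterns}, both are well defined, and the space is $O(\sum_{i<q}\Pi_{i+1}\mu_i^2)=O(n\tau q)$.
\item For each unit square: all its patterns, written out. This takes $O(\Pi_0)=O(n)$ space.
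\end{enumerate}

\emph{Queries.} Given $(s,v)$, choose a unit square that contains $v$. The boxes containing this square are found from its coordinates by arithmetic. Read the first array for the level-$q$ box. Then descend using the second array, maintaining the pattern number and the distance from $s$ to the corner of the current box. The third array supplies the last difference. Each level takes $O(1)$ time.
\end{proof}

For Theorem~\ref{th:tight}, take $\tau=\lfloor\sqrt{S/n}\rfloor$. Since $S\ge n\log n$, we have $q=O(\log\log n)=O(\tau)$, so the space is $O(S)$. In the same range, $\log(Sw/n)=\Theta(\log(S/n))$. Theorem~\ref{th:grid-lb}, together with the fact that at least one probe is needed, gives the matching lower bound.

\end{document}
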